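# The Deformed Double Liouville String to All Orders

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the marginal deformation of the double Liouville string introduced by Giribet, Leston, Schmied and Sivilotti, who computed its sphere partition function to third order in the coupling $\lambda$. Starting from the published formulas for the amplitudes of the Virasoro Minimal String (VMS) and the Complex Liouville String (CLS), we sum the expansion to all orders in $\lambda$, at every genus and exactly in the central charges. For the CLS, the sum is given by the solution of a linear integral equation with free endpoints. We prove that it converges in an explicit disc that does not depend on the genus, and that the radius of convergence is finite for almost every physical momentum. We locate the leading singularity for every physical deformation of the VMS, and for the CLS when the Liouville coupling or the momentum is large. It is a pure gravity critical point, which fixes the asymptotics of the amplitudes with many insertions.

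## I. Introduction

Strings whose worldsheet consists of two Liouville theories have become a standard testing ground for two-dimensional quantum gravity. The two main examples are the VMS [1] and the CLS [2,3]. They are related to matrix integrals, to dilaton gravity, and to gravity in de Sitter space.

In [4], both theories were deformed by a marginal exponential operator with coupling $\lambda$. The sphere partition function was computed through order $\lambda^3$ with Coulomb gas integrals, and a conjecture was made about the zeroes of the higher orders. The deformation has since been studied classically in sine dilaton gravity [5]. Each single order can be extracted from the amplitudes of [1–3]. For the CLS, however, this requires a rapidly growing number of graphs, with an infinite sum at each vertex. To our knowledge, the sum over orders has not been performed, and it was not known whether it converges.

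Here we obtain the following results.

1. The deformed CLS is solved to all orders and at every genus by the integral equation (14), through formulas (16)–(19).
2. The series converges in the disc (22), for all physical values of the parameters and all genera.
3. The VMS has a critical coupling, which we determine exactly. The CLS has one too, given by (27), in the regime specified there. In both cases the large-order behavior is (29).
4. For every value of the CLS central charge, the radius of convergence is finite outside a set of momenta of zero capacity.

Our only physical input is the pair of amplitude formulas (2) and (3), whose status we recall below.

Several ideas come from earlier work. The VMS string equation is known [6], and its use to sum a gas of insertions goes back to Jackiw–Teitelboim (JT) gravity with defects [7]. Section III A is an application of these ideas. Asymptotics in the number of punctures were derived from a Bessel string equation by Manin and Zograf [8] for Weil–Petersson volumes; see [9] for related developments. Absorbing trees into a shifted background is the mechanism behind Givental's formula [10], whose convergence was studied in [11] for theories of finite rank. The CLS has infinite rank, so it needs separate estimates.

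In section II we define the deformation and collect the formulas we use. In section III we sum the series. In section IV we study its convergence and its singularities. Section V contains a discussion.

## II. Double Liouville String

### A. Deformation

The worldsheet has two Liouville fields $\phi_\pm$ with $c_+=1+6Q^2$ and $c_-=26-c_+$. We write
$$Q=b^{-1}+b,\qquad \hat Q=b^{-1}-b .$$
The VMS has $0<b\le1$. The CLS has $b^2=i\beta$ with $\beta>0$, in the convention of [2]. The deformation of [4] is
$$\delta S=\lambda\int d^2z\,\sqrt g\;e^{2a_+\phi_++2a_-\phi_-},\qquad a_+=\frac Q2-p,$$
with $a_-$ fixed by marginality. Physical states have $p=iP$ with $P\in\mathbb R$ in the VMS, and $\omega\equiv2\pi bp\in\mathbb R$ in the CLS.

The integrand is the on-shell vertex operator of momentum $p$, times a normalization $\mathcal N(p)$. The order $\lambda^k$ is therefore a $k$-point string amplitude $\mathsf A_{g,k}$. With $t=-\mathcal N\lambda$, and up to a factor independent of $\lambda$, the genus $g$ partition function is
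$$F_g(t)=\sum_{k:\;2g-2+k>0}\frac{t^k}{k!}\,\mathsf A_{g,k}(p,\dots,p).\tag{1}$$

We leave out the terms with a residual conformal Killing group. On the sphere these are $k=0,1,2$, which are treated in [4]. The Coulomb gas integrals of [4] do not by themselves define the higher orders, since the two screening numbers add up to $2-k$. We define those orders by the string amplitudes.

### B. The amplitudes

The VMS amplitudes are the quantum volumes [1]
$$\mathsf V_{g,k}(\mathbf P)=\int_{\overline{\mathcal M}_{g,k}}\exp\Big(\frac{b^2+b^{-2}}4\kappa_1+\sum_iP_i^2\psi_i-\sum_{j\ge1}\frac{B_{2j}\,\kappa_{2j}}{2j\,(2j)!}\Big).\tag{2}$$

The CLS amplitudes are given by eq. (13) of [2]:
$$\mathsf A_{g,k}=\sum_\Gamma\frac1{|{\rm Aut}\,\Gamma|}\int'\prod_{\rm edges}(-2q\,dq)\prod_\nu\Big[w_{m_\nu}^{2g_\nu-2+k_\nu}\,\mathsf V_{g_\nu,k_\nu}(i\mathbf p_\nu)\prod_{j\in\nu}\sqrt2\sin(2\pi m_\nu bp_j)\Big],\tag{3}$$
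$$w_m=\frac{(-1)^m\,b}{\sqrt2\,\sin\pi mb^2}.$$
The sum runs over stable graphs of genus $g$ with $k$ legs. Each vertex $\nu$ has genus $g_\nu$, valence $k_\nu$ and a color $m_\nu\geq1$, which is summed over. The list $\mathbf p_\nu$ contains the momenta of the legs and edges at $\nu$. The primed integral is defined by
$$\int' dq\;q^{2j+1}e^{-aq}=\frac{(2j+1)!}{a^{2j+2}}\quad(a\ne0),\tag{4}$$
and it is zero for $a=0$.

Formula (2) was derived in [1] through three-dimensional gravity. Formula (3) agrees with the worldsheet for $(g,k)=(0,3),(0,4),(1,1)$, and it has the required poles, discontinuities and dilaton equation in general [2,3]. The sphere recursion with one degenerate insertion was recently obtained from the worldsheet [12]. We do not prove that (2) and (3) equal the worldsheet integrals. We take them as given.

### C. Remark on topological gravity

Let $W_g[r]$ be the Witten–Kontsevich free energy, with the times encoded in $r(v)=-v+\sum_dt_dv^d/d!$. Let $W_{g,k}[r](h_1,\dots,h_k)$ be its $k$-th derivative along the functions $h_i(v)$, and let $u$ solve $r(u)=0$. Then [13]
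$$W_0=\frac12\int_0^ur^2\,dv,\qquad W_1=-\frac1{24}\log\big(-r'(u)\big).\tag{5}$$
In particular,
$$W_{0,1}(h)=\int_0^urh\,dv,\qquad W_{0,2}(h_1,h_2)=\int_0^uh_1h_2\,dv .$$

For $2g-2+k>0$ one has
$$W_{g,k}=\sum_{j=0}^{3g-3+k}\frac{1}{j!\,(-r'(u))^{2g-2+k+j}}\int_{\overline{\mathcal M}_{g,k+j}}\prod_{i=1}^k\hat h_i(\psi_i)\prod_{i=k+1}^{k+j}\hat r(\psi_i),\tag{6}$$
where $\hat h(\psi)=\sum_{d\ge0}h^{(d)}(u)\psi^d$ and $\hat r(\psi)=\sum_{d\ge2}r^{(d)}(u)\psi^d$. Indeed, the string equation allows one to translate $u$ to the origin, and the dilaton equation sums the dependence on $t_1$.

A class $\exp\sum_js_j\kappa_j$ is equivalent to additional marked points carrying $\psi-\psi\exp(-\sum_js_j\psi^j)$ [8]. For (2),
$$\psi\,e^{-\sum_js_j\psi^j}=e^{-\hat Q^2\psi/4}-e^{-Q^2\psi/4}.$$
Replacing $\psi^d$ by $v^d/d!$ turns exponentials into Bessel functions, so
$$\mathsf V_{g,k}(\mathbf P)=W_{g,k}[-\mathcal D]\big(I_0(2P_1\sqrt v),\dots,I_0(2P_k\sqrt v)\big),\tag{7}$$
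$$\mathcal D(v)=J_0(\hat Q\sqrt v)-J_0(Q\sqrt v)=v+O(v^2).$$

## III. The partition function

### A. Virasoro Minimal String

By (7), the series (1) is a Taylor series of $W_g$:
$$F_g(t)=W_g[\,tI-\mathcal D\,],\qquad I(v)=I_0(2P\sqrt v).\tag{8}$$
On the sphere, $F_0''=\int_0^uI^2dv$ with $\mathcal D(u)=tI(u)$. Lagrange inversion gives every order:
$$\mathsf V_{0,k}(P,\dots,P)=(k-3)!\;[v^{k-3}]\;I(v)^k\Big(\frac v{\mathcal D(v)}\Big)^{k-2}.\tag{9}$$

Since $\mathsf V_{0,3}=1$, the third-order result of [4] shows that $\mathcal N$ equals $\gamma(2a_+b-b^2)$ times a factor without zeroes or poles in $a_+$. Here $\gamma(x)=\Gamma(x)/\Gamma(1-x)$. The order $k\ge3$ is thus $\gamma^k$ times this harmless factor and a polynomial in $p^2$.

It was conjectured in [4] that $\gamma^k$ determines all the poles and zeroes. With the definition (1), all these orders do vanish at the zeroes of $\gamma$, but there are further zeroes. The fourth order contains $\frac14(b^2+b^{-2})-4p^2$. This vanishes at $2bp=\frac12\sqrt{1+b^4}$, where $\gamma(1-2bp)$ is finite and nonzero.

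### B. Complex Liouville String

#### *The Feynman rules*

Formula (6) is homogeneous of degree $2-2g-k$ in $r$. A vertex of color $m$ in (3) is therefore $W_{g_\nu,k_\nu}[-\mathcal D/w_m]$. It acts on one function $\sqrt2\sin(2\pi mbq)J_0(2q\sqrt v)$ for each incident momentum $q$.

To integrate over an edge, write
$$J_0(2q\sqrt v)\,J_0(2q\sqrt{v'})=\langle\cos q\xi\rangle,\qquad \xi=2\sqrt v\cos\theta+2\sqrt{v'}\cos\theta',$$
where the brackets average over the two angles. For $a\neq0$, rule (4) gives
$$\int'(-2q\,dq)\cos(aq)\,\langle\cos q\xi\rangle=2\sum_{j\ge0}\frac{(2j+1)\langle\xi^{2j}\rangle}{a^{2j+2}}=2\big\langle(a+\xi)^{-2}\big\rangle .$$
An edge joining colors $m$ and $n$ gives this expression at $a=2\pi b(m-n)$, minus the same at $a=2\pi b(m+n)$.

We now pass to real variables. Put $v=\varkappa x$ and divide all functions by $\zeta$, where
$$\varkappa=-\pi^2b^2,\qquad \zeta=\sqrt2\,i\pi^2b .$$
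By (6), a vertex acquires the factor $(\varkappa\zeta^2)^{1-g_\nu}$. We extract $(\varkappa\zeta^2)^{-1}$ from each edge. Since $\varkappa\zeta^2=2\pi^6b^4$, we get
$$F_g(t)=(2\pi^6b^4)^{1-g}f_g(\tau),\qquad t=i\pi^2b\,\tau .\tag{10}$$

The function $f_g$ is the sum over graphs with vertices $W_{g_\nu,k_\nu}[-\sigma_mD]$, legs $\tau\ell_m$ and edges $G_{mn}$. These are given by
$$\sigma_m=(-1)^{m+1}\sinh\pi m\beta,\qquad \ell_m(x)=\sin(m\omega)\,I_0(\omega\sqrt x),\tag{11}$$
$$D(x)=\frac{I_0\big(\pi(1+i\beta)\sqrt x\big)-I_0\big(\pi(1-i\beta)\sqrt x\big)}{i\pi^2\beta}=x+O(x^2),\tag{12}$$
$$G_{mn}=\tfrac12\big(K_{m+n}-K_{m-n}\big),\qquad K_d(x,x')=\Big\langle\big(d+i\sqrt x\cos\theta+i\sqrt{x'}\cos\theta'\big)^{-2}\Big\rangle,\tag{13}$$
with $K_0\equiv0$. The kernel is symmetric, holomorphic for $|x|,|x'|<\frac14$, and real for real arguments.

Each vertex carries at least one power of $1/\sigma_m$, so the color sums converge absolutely at each order. This remains true for $|{\rm Im}\,\omega|<\pi\beta/3$, because $k_\nu\le3(2g_\nu-2+k_\nu)$. In the rest of this section we work with formal series in $\tau$.

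#### *The dressing equation*

Let $\varphi_m(x)$ be the sum of all trees of genus zero vertices that can be attached to a vertex of color $m$. Such a tree is either a single leg, or an edge ending on a vertex that carries at least two further trees. Hence
$$\varphi_m(x)=\tau\ell_m(x)+\sum_n\sum_{j\ge2}\frac1{j!}\,W_{0,j+1}[-\sigma_nD]\big(G_{mn}(x,\cdot),\varphi_n,\dots,\varphi_n\big).$$
This recursion determines $\varphi_m$ uniquely, order by order.

The terms $j=0,1$ may be included, since $W_{0,1}$ and $W_{0,2}$ vanish when $u=0$. The sum over $j$ is then the Taylor series of $W_{0,1}[\epsilon_n]$, where $\epsilon_n=\varphi_n-\sigma_nD$. Using (5), we find
$$\boxed{\;\epsilon_m(x)=\tau\ell_m(x)-\sigma_mD(x)+\sum_{n\ge1}\int_0^{x_n}G_{mn}(x,x')\,\epsilon_n(x')\,dx',\qquad\epsilon_m(x_m)=0.\;}\tag{14}$$
The endpoints $x_m$ vanish at $\tau=0$ and are fixed by the second condition.

Equation (14) has the form of the dressed energy equation of the Bethe ansatz, with one Fermi sea for each color. We borrow that terminology. Let $G*$ be the integral operator in (14), and define
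$$h^{\rm dr}=(1-G*)^{-1}h,\qquad (h,h')=\sum_m\int_0^{x_m}h_mh'_m\,dx,\qquad e_m=\tau\ell_m-\sigma_mD .$$
Then $\epsilon=e^{\rm dr}$. Moving the endpoints produces no boundary terms in (14), because $\epsilon_n(x_n)=0$. Therefore
$$\partial_\tau\epsilon=\ell^{\rm dr},\qquad \frac{dx_m}{d\tau}=-\frac{\ell_m^{\rm dr}(x_m)}{\epsilon_m'(x_m)} .\tag{15}$$

#### *The sphere*

Differentiating $f_0$ marks one leg. Rooting the tree at that leg gives
$$f_0'=\sum_mW_{0,1}[\epsilon_m](\ell_m)=(\ell,\epsilon).$$
Expanding in powers of $G*$ and differentiating each upper limit in turn, one finds
$$\partial_{x_m}(h,h'^{\,\rm dr})=h_m^{\rm dr}(x_m)\,h_m'^{\,\rm dr}(x_m).$$
So $\frac12(e,e^{\rm dr})$ is stationary in the endpoints, and its total $\tau$ derivative is $(\ell,\epsilon)$. It also vanishes at $\tau=0$. We conclude that
$$\boxed{\;f_0(\tau)=\frac12\sum_{m\ge1}\int_0^{x_m}\big(\tau\ell_m-\sigma_mD\big)\,\epsilon_m\,dx .\;}\tag{16}$$
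The same identity and (15) give $f_0''=(\ell,\ell^{\rm dr})$ and
$$f_0'''=\sum_{m\ge1}\frac{\ell^{\rm dr}_m(x_m)^3}{-\epsilon_m'(x_m)} .\tag{17}$$

#### *Higher genus*

Take a graph of genus $g\ge1$, erase its legs, and remove genus zero vertices of valence one until none is left. The result is a uniquely defined core. Summing over the trees that were removed replaces $-\sigma_mD$ by $\epsilon_m$ at each vertex of the core. A genus zero vertex of valence two in the core contributes $W_{0,2}[\epsilon_m]$, which is integration from $0$ to $x_m$.

For $g=1$, the core is either one vertex of genus one, or a cycle of $j$ bivalent vertices with symmetry factor $1/2j$. Thus
$$f_1=-\frac1{24}\sum_m\log\frac{-\epsilon_m'(x_m)}{\sigma_m}-\frac12\log\det(1-G*).\tag{18}$$

For $g\ge2$, chains of bivalent vertices sum to $G^{\rm dr}=G+G*G+\cdots$. This leaves
$$f_g=\sum_\Gamma\frac1{|{\rm Aut}\,\Gamma|}\sum_{\{m_\nu\}}\Big(\bigotimes_\nu W_{g_\nu,k_\nu}[\epsilon_{m_\nu}]\Big)\Big(\bigotimes_{\rm edges}G^{\rm dr}\Big),\tag{19}$$
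where $\Gamma$ runs over the finitely many stable graphs of genus $g$ without legs, and the vertices are given by (6). Formulas (14) and (16)–(19) are the all-order solution of the deformed CLS.

#### *The lowest orders*

As a check, let $s_m=\sin m\omega$. To first order $x_m=\tau s_m/\sigma_m$, and (17) gives
$$f_0=\frac{\tau^3}6\sum_m\frac{s_m^3}{\sigma_m}+\frac{\tau^4}{24}\bigg[\Big(\omega^2+\frac{\pi^2(\beta^2-1)}4\Big)\sum_m\frac{s_m^4}{\sigma_m^2}+3\sum_{m,n}G_{mn}(0,0)\frac{s_m^2s_n^2}{\sigma_m\sigma_n}\bigg]+O(\tau^5).\tag{20}$$
Through (10), these are the known three-point and four-point amplitudes, eqs. (2.30)–(2.33) of [12].

The cubic term is not identically zero, whereas the cubic CLS term in [4] vanishes. There is no conflict. The quantity computed in [4] is the coefficient of an overall divergent factor, and finite amplitudes do not contribute to that coefficient.

## IV. Convergence and critical behavior

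### A. Convergence of the CLS series

For $|x|,|x'|\le\frac1{16}$ we have $|K_d|\le(|d|-\frac12)^{-2}$. At fixed $m$, the integers $m\pm n$ are all distinct, so
$$\sum_n|G_{mn}|\le\frac12\sum_{d\ne0}\big(|d|-\tfrac12\big)^{-2}=\frac{\pi^2}2<5 .\tag{21}$$

Let $\omega$ be real, and set
$$\Lambda^2=\omega^2+\pi^2\beta^2,\qquad\rho=\frac1{26+\Lambda^2},\qquad\tau_0=\frac{\rho\,\sigma_1}{10}.$$
With $\tan\alpha=\beta$, the series of (12) is
$$\frac{D(x)}x=\sum_{j\ge1}\frac1{j!^2}\,\frac{\sin2j\alpha}{\sin2\alpha}\Big(\frac{\pi^2(1+\beta^2)x}4\Big)^{j-1}.$$
Using $|\sin2j\alpha|\le j\sin2\alpha$, we get $|D/x-1|\le\frac12$ on $|x|\le\rho$. On the same disc, $|\ell_m|\le I_0(1)<1.3$.

Write $\epsilon_m=e_m+\chi_m$. We take $\chi$ in the Banach space of bounded sequences of functions holomorphic in $|x|<\rho$ and continuous on the closure, with the supremum norm. If $|\tau|\le\tau_0$ and $\|\chi\|\le\tau_0$, then
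$$|\tau\ell_m+\chi_m|\le\eta\equiv2.3\,\tau_0=0.23\,\rho\,\sigma_1 .$$
On the circle $|x|=\rho$ we have $|\sigma_mD|\ge\rho\sigma_1/2>\eta$. By Rouché's theorem, $\epsilon_m$ has exactly one zero $x_m$ in the disc. It is simple, it depends holomorphically on $(\tau,\chi)$, and
$$|x_m|\le\frac{2\eta}{|\sigma_m|}\le0.46\,\rho,\qquad|\epsilon_m|\le4\eta\ \text{ on the segment }[0,x_m].$$

Equation (14) is the fixed point equation for the map $\chi\mapsto G*\epsilon$. By (21),
$$\|G*\epsilon\|\le5\,(0.46\rho)(4\eta)<22\,\rho\,\tau_0<\tau_0,$$
so the map preserves the ball. Its derivative is $\delta\chi\mapsto G*\delta\chi$, again with no boundary terms, and has norm at most $2.3\rho<0.1$. The map is therefore a contraction. Its fixed point is holomorphic in $\tau$, and its Taylor series is the formal solution of section III.

It remains to check the sums in (16)–(19).

- The endpoints $x_m$ decay exponentially in $m$. Hence (16) converges.
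- Since $\|G*\|<0.1$, the kernel $G^{\rm dr}$ is holomorphic and bounded uniformly in the colors. Also $|{\rm Tr}(G*)^j|\le5\|G*\|^{j-1}\sum_m|x_m|$, so the determinant converges.
- We have $-\epsilon_m'(x_m)/\sigma_m=1+O(1/\sigma_m)$, and this quantity never vanishes. Hence the sum in (18) converges.
- By (6) and Cauchy's estimates, a vertex in (19) is $O(|\sigma_m|^{2-2g_\nu-k_\nu})$, which is summable.

All these bounds are uniform in $\tau$. We have shown that **for every $\beta>0$, every real $\omega$ and every genus, the series $f_g(\tau)$ converges, and is given by (16)–(19), in the disc**
$$|\tau|<\frac{\sinh\pi\beta}{10\,(26+\omega^2+\pi^2\beta^2)} .\tag{22}$$

We will also need complex $\omega$. Let $\omega$ range over a compact set with $|{\rm Im}\,\omega|\le\delta<\pi\beta/3$. Then $|\ell_m|\le Ce^{\delta m}$ and $|x_m|\le C\tau_0e^{\delta m}/|\sigma_m|$. The image of the ball has norm $O(\tau_0^2)$, the derivative has norm $O(\tau_0)$, and all sums are dominated by $\sum_me^{3\delta m}/|\sigma_m|<\infty$. For small enough $\tau_0$, the same argument shows that $f_g$ is jointly holomorphic in $(\tau,\omega)$.

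### B. The critical point of the VMS

#### *One color*

Consider $r=tI-\mathcal D$ with $I=I_0(2P\sqrt v)$ and $P$ real. For the moment, let $\mathcal D$ be any entire function with $\mathcal D(0)=0$ and
$$\mathcal D'(v)=\prod_j\Big(1-\frac v{v_j}\Big),\qquad0<v_1<v_2<\cdots .\tag{23}$$
We allow the empty product, with $v_1=\infty$, when $P\neq0$.

The ratio $\mathcal D/I$ starts with slope one. Its slope at $v_1$ is not positive, and for the empty product the ratio decays at infinity. It therefore has a first critical point $u_c\le v_1$, and we put
$$t_c=\frac{\mathcal D(u_c)}{I(u_c)} .\tag{24}$$
For $t>0$, we have $r''=tI''-\mathcal D''>0$ on $[0,u_c]$. So the root $u(t)$ is analytic along $[0,t_c)$ and has a square root branch point at $t_c$, where $r'(u_c)=0$ and $r''(u_c)>0$.

The inverse function $U=\mathcal D^{-1}$ obeys $U'=\prod_j(1-U/v_j)^{-1}$, so its Taylor coefficients are nonnegative. The same holds for $u=U(tI(u))$, whose first two coefficients are strictly positive. By Pringsheim's theorem, the radius of convergence of $u$ is $t_c$. The series converges on the closed disc, and $|u(t)|<u_c$ there unless $t=t_c$.

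For such $t\ne t_c$ we have $\mathcal D'(u)\neq0$. Since $I'/\mathcal D'$ has nonnegative coefficients,
$$\Big|\frac{tI'(u)}{\mathcal D'(u)}\Big|\le\frac{t_cI'(|u|)}{\mathcal D'(|u|)}<1 .$$
The last inequality holds because $t_cI'-\mathcal D'$ increases on $[0,u_c]$ and vanishes at $u_c$. Hence $r'(u)\ne0$.

In summary, **$u(t)$ is a simple root at every point of the disc $|t|\le t_c$ except $t_c$, where it is a double root.**

#### *The zeroes of $\mathcal D'$*

We now verify (23) for the VMS. With $\mathcal J(z)=zJ_1(z)$,
$$\mathcal D'(z^2)=\frac{\mathcal J(Qz)-\mathcal J(\hat Qz)}{2z^2},\qquad0\le\hat Q<Q .$$
The extrema of $\mathcal J$ on the positive axis lie at the zeroes $j_{0,n}$ of $J_0$, and they alternate in sign. Bessel's equation gives $(\mathcal J^2+\mathcal J'^2)'=2\mathcal J'^2/z$. Hence $|\mathcal J(z)|<|\mathcal J(j_{0,n})|$ for $0\le z<j_{0,n}$. The numerator therefore alternates in sign at the points $z=j_{0,n}/Q$, and has a zero between any two consecutive ones.

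Next take the square $|{\rm Re}\,z|,|{\rm Im}\,z|\le j_{0,n}/Q$ with $n$ large. The asymptotic form $\mathcal J(z)\sim\sqrt{2z/\pi}\cos(z-3\pi/4)$ shows that on its boundary
$$|\mathcal J(\hat Qz)/\mathcal J(Qz)|\le\sqrt{\hat Q/Q}+o(1)<1 .$$
By Rouché's theorem, the numerator has as many zeroes inside as $\mathcal J(Qz)$, namely $2n$. We have already found $2(n-1)$ nonzero real zeroes and a double zero at the origin, so there are no others. Since $\mathcal D'$ has order $\frac12$, Hadamard's theorem gives (23).

By (5), (6) and (8), every $F_g$ of the VMS is thus holomorphic in a disc of radius larger than $t_c$, slit along $[t_c,\infty)$. We show in section IV D that $t_c$ is a true singularity at every genus.

### C. The critical point of the CLS

The CLS series has no positivity, because $\sigma_m$, $\ell_m$ and $G_{mn}$ take both signs. We will instead reduce it to the problem with one color.

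Fix $\beta_0>0$, and assume $\beta\ge\beta_0$ and $\sin\omega\ne0$. All constants below depend only on $\beta_0$. Define $\vartheta\in[0,\frac\pi2]$ and the rescaled variables by
$$\pi\beta=\Lambda\sin\vartheta,\quad|\omega|=\Lambda\cos\vartheta,\quad x=\frac y{\Lambda^2},\quad s=\frac{\Lambda^2\tau\sin\omega}{\sigma_1},\quad\epsilon_m=\frac{\sigma_m}{\Lambda^2}E_m(y).$$
Equation (14) becomes $E_m(y_m)=0$, together with
$$E_m=s\,q_mI-\Delta+\frac{\sigma_1}{\sigma_m}X_m,\qquad X_m(y)=\frac1{\Lambda^2}\sum_n\frac{\sigma_n}{\sigma_1}\int_0^{y_n}G_{mn}\Big(\frac y{\Lambda^2},\frac{y'}{\Lambda^2}\Big)E_n(y')\,dy' .\tag{25}$$
Here
$$I=I_0(\cos\vartheta\sqrt y),\qquad\Delta(y)=\Lambda^2D(y/\Lambda^2),\qquad q_m=\frac{\sigma_1\sin m\omega}{\sigma_m\sin\omega}.$$

Two facts control the problem. The first is that the color $m=1$ is the most strongly coupled:
$$q_1=1,\qquad|q_m|\le\frac{m\,\sigma_1}{|\sigma_m|}\le\frac1{\cosh\pi\beta_0}<1\quad(m\ge2).\tag{26}$$

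The second concerns $\Delta$. By (12), it is an entire function of $y$, $\sin^2\vartheta$ and $\Lambda^{-2}$. Uniformly on compact sets,
$$\Delta=\Delta_\vartheta+O(\Lambda^{-2}),\qquad\Delta_\vartheta(y)=\frac{2\sqrt y\,J_1(\sin\vartheta\sqrt y)}{\sin\vartheta}.$$
Since $\Delta_\vartheta'=J_0(\sin\vartheta\sqrt y)$ has the form (23), section IV B applies to $zI-\Delta_\vartheta$. Call its root $Y(z)$ and its critical point $(z_*,y_*)$. The critical point is nondegenerate, so it is continuous in $\vartheta$. By compactness, the estimates below are uniform in $\vartheta$.

#### *Eliminating the other colors*

We treat $s$ and $y_1$ as independent complex variables, with $|s|<z_*+\eta_0$ and $|y_1|<R$. Here $R>y_*+1$ is fixed and $\eta_0$ is small. The functions $X_m$ are taken holomorphic in $|y|<R$, with $\|X\|\le\eta_0$. For large $\Lambda$, the bound (21) holds on this disc.

For $m\ge2$, (26) keeps $sq_m$ in a compact subset of $|z|<z_*$, where $Y$ is a simple root. The implicit function theorem gives a simple zero $y_m$ of $E_m$ near $Y(sq_m)$. It is a bounded holomorphic function of $sq_m$ and $\sigma_1X_m/\sigma_m$, and it vanishes when both do. The Schwarz lemma then gives
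$$|y_m|\le C\,\frac{m\sigma_1}{|\sigma_m|},\qquad|E_m|\le C\,\frac{m\sigma_1}{|\sigma_m|}\ \text{ on }[0,y_m].$$
The same bounds hold trivially for $m=1$.

Since $\sigma_1/|\sigma_n|\le e^{-\pi\beta_0(n-1)}$, the right-hand side of the second equation in (25) is at most
$$C\Lambda^{-2}\sum_nn^2\,\frac{\sigma_1}{|\sigma_n|}=O(\Lambda^{-2}).$$
Its derivative with respect to $X$ has no boundary terms, because $y_1$ is held fixed and $E_n(y_n)=0$ for $n\ge2$. This derivative is also $O(\Lambda^{-2})$. For large $\Lambda$ there is therefore a unique fixed point $X(s,y_1)=O(\Lambda^{-2})$. It is holomorphic, and real for real arguments.

#### *The remaining equation*

We are left with one scalar equation,
$$H(s,y_1)\equiv E_1(y_1)=sI(y_1)-\Delta_\vartheta(y_1)+O(\Lambda^{-2})=0 .$$
Differentiating (25) shows that $\partial X/\partial y_1$ is proportional to $E_1(y_1)$. On the curve $H=0$ we thus have $\partial_{y_1}H=E_1'(y_1)$.

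Near $(z_*,y_*)$, both $\partial_sH$ and $\partial_{y_1}^2H$ are close to positive constants. There the curve is a graph $s=S(y_1)$ with a single critical point, which is nondegenerate. By uniqueness this point is real, and its critical value is $s_c=z_*+O(\Lambda^{-2})$.

On the part of the disc $|s|\le z_*$ outside a fixed small neighborhood of $z_*$, the root $Y(s)$ is simple. It persists under the perturbation, on a neighborhood of that set which does not shrink with $\Lambda$. The two descriptions agree where they overlap, by local uniqueness.

Hence $y_1(s)$ is holomorphic in a disc of radius larger than $s_c$, slit along $[s_c,\infty)$. Near $s_c$ it is holomorphic in $\sqrt{s_c-s}$, and $E_1'(y_1)$ vanishes only at $s_c$. For small $s$ this solution has the same Taylor series as that of section IV A.

Throughout the slit disc, $\|G*\|=O(\Lambda^{-2})$, and $E_m'(y_m)$ stays away from zero for $m\ge2$. The sums in (16)–(19) therefore converge as before.

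We have shown the following. **For each $\beta_0>0$ there is a $\Lambda_0$ such that, if $\beta\ge\beta_0$, $\Lambda\ge\Lambda_0$ and $\sin\omega\ne0$, every $f_g$ is holomorphic in a disc of radius larger than $|\tau_c|$, slit radially outwards from the real point**
$$\boxed{\;\tau_c=\frac{\sinh\pi\beta}{(\omega^2+\pi^2\beta^2)\sin\omega}\,\Big[z_*(\vartheta)+O(\Lambda^{-2})\Big].\;}\tag{27}$$
Here $z_*(\vartheta)$ is the value at the first maximum of
$$\frac{2\sqrt y\,J_1(\sin\vartheta\sqrt y)}{\sin\vartheta\;I_0(\cos\vartheta\sqrt y)} .$$

For $\vartheta=\frac\pi2$ one gets $z_*=2j_{0,1}J_1(j_{0,1})$. Up to normalization, this is the constant that governs Weil–Petersson volumes with many punctures [8]. Comparing with (22), we see that our general bound has the correct dependence on $\beta$ and $\Lambda$.

### D. Large orders

Let $A=\ell_1^{\rm dr}(x_1)$ and $B=\epsilon_1''(x_1)$, both evaluated at $\tau_c$. From section IV C,
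$$A=\sin\omega\,\big[I(y_*)+O(\Lambda^{-2})\big],\qquad B>0,$$
so that $A\tau_c>0$. The VMS is the case of one color with $G=0$. There we replace $(f_g,\tau,\tau_c)$ by $(F_g,t,t_c)$, and take $A=I(u_c)$ and $B=r''(u_c)$.

By (15), the $\tau$ derivative of $\epsilon_1'(x_1)^2$ tends to $-2AB$ at $\tau_c$. With $\Xi=1-\tau/\tau_c$, this gives
$$-\epsilon_1'(x_1)=\sqrt{2AB\tau_c\,\Xi}\;\big(1+O(\Xi^{1/2})\big).$$
All other ingredients of (17)–(19) are holomorphic in $\Xi^{1/2}$.

By (6), a vertex in (19) has a pole in $\epsilon_1'(x_1)$ of order at most $5g_\nu-5+2k_\nu$. A graph with $L$ edges then has a pole of order at most $5(g-1)-L$. The dominant term is the single vertex of color one, with $j=3g-3$ in (6). It equals
$$\frac{\mathsf c_g\,B^{3g-3}}{(-\epsilon_1'(x_1))^{5g-5}},\qquad\mathsf c_g=\frac1{(3g-3)!}\int_{\overline{\mathcal M}_{g,3g-3}}\prod_i\psi_i^2>0 .$$

Setting $N=(2A\tau_c)^{5/2}/\sqrt B$, and using (17) and (18) for the two lowest genera, the leading singular terms are
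$$f_0\simeq-\frac N{15}\,\Xi^{5/2},\qquad f_1\simeq-\frac1{48}\log\Xi,\qquad f_g\simeq\mathsf c_g\big(N\,\Xi^{5/2}\big)^{1-g}\quad(g\geq2).\tag{28}$$
This is the genus expansion of pure gravity, governed by the Painlevé I equation [13].

The functions are holomorphic in a slit disc, so the transfer theorem of singularity analysis applies [14, Ch. VI]. At fixed genus and $k\to\infty$,
$$\boxed{\;[\tau^k]\,f_g=C_g\,N^{1-g}\;k^{(5g-7)/2}\;\tau_c^{-k}\,\big(1+O(k^{-1/2})\big),\;}\tag{29}$$
with
$$C_0=\frac1{8\sqrt\pi},\qquad C_1=\frac1{48},\qquad C_g=\frac{\mathsf c_g}{\Gamma\big(\frac52(g-1)\big)}\quad(g\ge2).$$

Through (1) and (10), this gives the asymptotics of $\mathsf A_{g,k}(p,\dots,p)$. In particular, the radius of convergence at every genus is exactly $t_c$ for the VMS, for all $0<b\le1$ and all real $P$. For the CLS it is exactly $|\tau_c|$ under the hypotheses of (27).

### E. Other values of the momentum

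Finally, fix any $\beta>0$ and any genus. Let $\mathsf R(\omega)$ be the radius of convergence of $f_g$, and let $a_k(\omega)$ be its Taylor coefficients.

By section IV A, the functions $\frac1k\log|a_k(\omega)|$ are subharmonic, or identically $-\infty$, in the strip $|{\rm Im}\,\omega|<\pi\beta/3$. They are also locally bounded above, uniformly in $k$. Their upper limit is $-\log\mathsf R$.

By the Brelot–Cartan theorem [15, §3.4], the upper semicontinuous regularization of this limit is subharmonic or identically $-\infty$, and it equals the limit outside a polar set. It is not identically $-\infty$, because (29) with $\beta_0=\beta$ gives $\mathsf R<\infty$ at large real $\omega\notin\pi\mathbb Z$. So it equals $-\infty$ only on a polar set. A countable union of polar sets is polar, so we may treat all genera at once.

Combining this with (22), we conclude that **for every $\beta>0$, the radius of convergence at every genus is positive for all real $\omega$, and finite outside a set of logarithmic capacity zero.** In particular it is finite for almost every real $\omega$.

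The exceptional set is not empty. It contains $\omega\in\pi\mathbb Z$, where all legs (11) vanish. These values include the conformal points $a_+=\frac b2+\frac n{2b}$ of [4].

## V. Discussion

We have summed the marginal deformation of the double Liouville string to all orders in the coupling and at every genus, given the amplitudes (2) and (3). For the CLS, the sum over colored trees reduces to the integral equation (14), and the torus adds its Fredholm determinant. The series converges in a disc common to all genera. At the critical coupling, both theories have the singularities of pure gravity, with string susceptibility $-\frac12$.

In sine dilaton gravity, the colors label the constant dilaton vacua, which alternate in the sign of the curvature [2]. In that language, (14) describes how the deformation shifts each vacuum and how the vacua act on one another. In the regime of section IV C, the first vacuum becomes critical while all the others remain regular.

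Some questions remain open. For the CLS, we have located the singularity only when $\beta\geq\beta_0$ and $\Lambda\ge\Lambda_0(\beta_0)$. This excludes a bounded range of $\omega$ at each moderate or small $\beta$. There we have proved convergence, and finiteness of the radius for almost every momentum, but we have not determined the type of singularity. We have also added nothing about the divergent terms $k\le2$ on the sphere.

The derivation of section III holds unchanged for several deforming operators, with $\tau\ell_m$ replaced by their sum. It would be interesting to use this freedom to make two vacua critical at once. It would also be interesting to follow (14) through the limit that relates the CLS to the $c=1$ string [16].
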